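# Short proofs of the BV and Lipschitz estimates for selection–mutation models with asymmetrical reproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame, Strugarek and Taing proved a uniform BV bound and a concentration estimate for a trait-structured sexual population. We give a first-order proof: the total population solves a logistic equation whose carrying capacity is nondecreasing. This recovers their constant and removes their non-extinction condition. We also deduce their Lipschitz theorem for the Hopf–Cole transform, for both of their mutation models at once, from a single comparison between a translate of the solution and a power of it.

## 1. Known results and what is new

Throughout, $0<\varepsilon\le 1$ and $a_\pm=\max(\pm a,0)$. For a population density $n_\varepsilon(t,x)\ge0$, with $t\ge 0$ and $x\in\mathbb R$, we write
$$\rho_\varepsilon(t)=\int n_\varepsilon(t,x)\,dx,\qquad q_\varepsilon=\frac{n_\varepsilon}{\rho_\varepsilon},\qquad u_\varepsilon=\varepsilon\ln n_\varepsilon .$$
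We usually drop the index $\varepsilon$.

We reprove the two main asymptotic theorems of Perthame, Strugarek and Taing [PST], their Theorems 1 and 3. Their Theorem 2 is an independent stability statement, derived from results in evolutionary game theory, and is not considered here. No result of [PST] is used in our proofs.

### The BV theorem

Consider the model without mutations,
$$\varepsilon\,\partial_t n=\Big(\frac{K*n}{\rho}-\nu\rho\Big)n, \tag{1}$$
where $\nu>0$ and $K\ge0$ is bounded and even. Put
$$\rho_M=\frac{\sup K}{\nu},\qquad \kappa=\inf_{\phi}\int (K*\phi)\,d\phi,\qquad D_\varepsilon=\varepsilon\,(\dot\rho_\varepsilon)_-(0),$$
where the infimum is over probability measures. The constant $\kappa$ is called $\kappa_m''$ in [PST].

For continuous $K$, with $\kappa>0$ and $D_\varepsilon$ bounded, [PST, Theorem 1] gives
$$\int_0^T|\dot\rho_\varepsilon|\,dt\le\rho_M+\frac{2D_\varepsilon}{\kappa},\qquad \int_0^T\!\!\int n_\varepsilon\Big(\frac{K*n_\varepsilon}{\rho_\varepsilon}-\nu\rho_\varepsilon\Big)^2dx\,dt=O(\varepsilon),$$
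and hence compactness of $\rho_\varepsilon$ and $n_\varepsilon$.

Their proof, the only one I know of, follows the strategy of Barles and Perthame [BP]. It differentiates the equation for $\rho$ and regroups the result into a second-order identity containing a square. It then uses $\kappa>0$ to show that $(\dot\rho)_-$ decays exponentially, which gives the BV bound. The second estimate comes from inserting that bound into the integrated identity.

The proof in Section 2 needs no second-order identity, no decay estimate and no lower bound on the birth rate. It rests on Fisher's fundamental theorem, that mean fitness increases [F], which we verify in one line. Separating frequencies from total mass is classical (see, for example, [CH]). The same monotone quantity appears in [PST, §3.3] as a Lyapunov functional. What is new is that it yields the BV theorem directly.

The result is also stronger. Both estimates are explicit and uniform in $T$, and $\kappa=0$ is allowed. This matters because $\kappa=0$ for every integrable kernel, including the Gaussian: the uniform distribution on $[0,N]$ shows that $\kappa\le\|K\|_1/N$.

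### The Lipschitz theorem

For two models with mutations, [PST, Theorem 3] states that $u_\varepsilon$ is locally Lipschitz uniformly in $\varepsilon$, and that
$$u_\varepsilon\le\varepsilon\ln\big(C+C(1+t)/\varepsilon\big).$$
The proof there consists of six lemmas. It adapts the method of Barles, Mirrahimi and Perthame [BMP, §4], which has three stages:

1. Build a barrier that decays at infinity.
2. Differentiate the equation and apply a maximum principle to $\pm\partial_xu+\lambda u$.
3. Bound $\partial_tu$ by splitting the mutation integral into near and far parts.

The second stage is also used in later work on related models, such as [J].

Section 3 replaces these stages by one inequality, which is an integrated form of the gradient bound of [BMP]. We prove it directly from concavity, without differentiating the equation. Its form is reminiscent of Wang's Harnack inequality with a power [W].

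## 2. The BV theorem

Take $n(0)\in L^1$, nonnegative and nonzero. Equation (1) is a locally Lipschitz ordinary differential equation in $L^1$ on the set $\{\rho>0\}$. It preserves nonnegativity, and $-\nu\rho^2\le\varepsilon\dot\rho\le\nu\rho(\rho_M-\rho)$. So the solution is global and $C^1$ in time, with $\rho>0$. This justifies the computations below, which apply equally to finite measures.

**Theorem A.** *Let $K\ge0$ be bounded, measurable and even. Every solution of (1) satisfies*
$$\int_0^\infty|\dot\rho_\varepsilon|\,dt\le\rho_M+2\min\Big\{\frac{D_\varepsilon}{\kappa},\sqrt{\frac{D_\varepsilon}{\nu}}\Big\}, \tag{2}$$
*where the first entry of the minimum is omitted if $\kappa=0$, and*
$$\int_0^\infty\!\!\int n_\varepsilon\Big(\frac{K*n_\varepsilon}{\rho_\varepsilon}-\nu\rho_\varepsilon\Big)^2dx\,dt\le\frac{\varepsilon}{2}\big(\nu\rho_M^2+D_\varepsilon\big). \tag{3}$$
*If $D_\varepsilon$ is bounded and $T>0$, then $\rho_\varepsilon$ is bounded in $BV(0,T)$. Along a subsequence, $\rho_\varepsilon$ then converges in $L^1(0,T)$, and $n_\varepsilon$ converges in the sense of measures to an element of $L^\infty(0,T;\mathcal M_+(\mathbb R))$.*

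**Proof.** Let $k=K*q$, $b=\int kq$ and $g=b-\nu\rho$. Then $\kappa\le b\le\nu\rho_M$, and (1) gives
$$\varepsilon\dot\rho=\rho g,\qquad \varepsilon\,\partial_tq=(k-b)q .$$
In particular $\rho\le\max\{\rho(0),\rho_M\}$. Since $K$ is even,
$$\varepsilon\dot b=2\int k(k-b)q=2\int(k-b)^2q\ \ge 0. \tag{4}$$

*Variation.* By (4), $\dot g\ge-\nu\dot\rho$. Since $g$ and $\dot\rho$ have the same sign, $\frac{d}{dt}(g_-)\le-\nu(\dot\rho)_-$ almost everywhere. Hence
$$\int_0^\infty(\dot\rho)_-\,dt\le d:=\frac{g_-(0)}{\nu},$$
and for every $T$,
$$\int_0^T|\dot\rho|\,dt=\rho(T)-\rho(0)+2\int_0^T(\dot\rho)_-\,dt\le\rho_M+2d .$$
If $d>0$, then $\nu\rho(0)=b(0)+\nu d$, so $D_\varepsilon=\nu\rho(0)d\ge\kappa d+\nu d^2$. This proves (2).

*Concentration.* Let $F=\rho b-\frac\nu2\rho^2$. By (4) and the decomposition $k-\nu\rho=(k-b)+g$,
$$\int n(k-\nu\rho)^2=\rho\int(k-b)^2q+\rho g^2\le\varepsilon(\rho\dot b+g\dot\rho)=\varepsilon\dot F .$$
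We have $F\le\frac\nu2\rho_M^2$ because $b\le\nu\rho_M$. We have $F(0)\ge-\frac12D_\varepsilon$ because $F=\frac12(\rho b+\varepsilon\dot\rho)$. Integration gives (3).

*Compactness.* Since $\rho(0)\le\rho_M+d$, we have $\rho\le\rho_M+\sqrt{D_\varepsilon/\nu}$. By (2), Helly's selection theorem applies to $\rho_\varepsilon$. The Banach–Alaoglu theorem, in the dual of $L^1(0,T;C_0(\mathbb R))$, applies to $n_\varepsilon$. ∎

**Remark.** The variation argument tolerates mutations. Suppose only that $\varepsilon\dot\rho=\rho(b-\nu\rho)$, with $0\le b\le\nu\rho_M$ and $\dot b\ge-C$. Then $\frac d{dt}(g_-)\le C-\nu(\dot\rho)_-$, so
$$\int_0^T|\dot\rho|\,dt\le\rho_M+2\sqrt{D_\varepsilon/\nu}+2CT/\nu .$$
In the asymmetric fecundity model of [PST, Proposition 1], one has $b=\int Bq$ and
$$\varepsilon\dot b=\iiint\alpha_\varepsilon(x,y,z)B(x)B(y)q(y)q(z)\,dx\,dy\,dz-b^2 .$$
The hypothesis of that proposition is precisely that the right side is at least $-C\varepsilon$. So the uniform BV bound for that model follows too.

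## 3. The Lipschitz theorem

### Setting

The equation is now
$$\varepsilon\,\partial_tn=\frac1\rho\iint K_\varepsilon(x,y,z)\,n(t,y)\,n(t,z)\,dy\,dz-R(x,\rho)\,n ,$$
with one of the two kernels of [PST, §5.1]:
$$\text{(AF)}\quad K_\varepsilon=\frac{B(y)}{\varepsilon}\,\alpha\Big(\frac{x-z}{\varepsilon},y\Big),\qquad\qquad \text{(ATH)}\quad K_\varepsilon=\frac{K_1(x,y)}{\varepsilon}\,G\Big(\frac{x-z}\varepsilon\Big).$$
Here $B$ and $K_1$ are positive and bounded, and $\alpha(\cdot,y)$ and $G$ are probability densities. As in [PST], we estimate a given solution. We take it to be continuous, and $C^1$ in time.

Both models have the form
$$\varepsilon\,\partial_tn=k\,Pn-rn,\qquad Pf(x)=\int f(x-\varepsilon z)\,\mu_t(z)\,dz, \tag{5}$$
where $r(t,x)=R(x,\rho(t))$ and $\mu_t$ is a probability density:

- For (AF), $k=\int Bq\,dy$ and $\mu_t(z)=k^{-1}\int B(y)\alpha(z,y)q(t,y)\,dy$.
- For (ATH), $k=\int K_1(x,y)q(t,y)\,dy$ and $\mu_t=G$.

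We use the following hypotheses of [PST], with positive constants independent of $\varepsilon$.

- **(H1)** $\rho_m\le\rho(t)\le\rho_M$.
- **(H2)** $0\le r\le C_0(1+|x|)$ and $|\partial_xr|\le L_r$.
- **(H3)** $u(0,x)\le C_1-A|x|$ and $|\partial_xu(0,x)|\le L_0$.
- **(H4)** $\Lambda(a):=\sup_{\varepsilon,t,x}\,k\int e^{a|z|}\mu_t(z)\,dz$ is finite for every $a>0$.
- **(H5)** In case (ATH), $\lambda k\exp\big(|\partial_xk|/(\lambda k)\big)\le C_\lambda$.

Condition (H1) is the standing range for the mass in [PST]. Their saturation and non-extinction conditions say that, whatever the trait distribution, the per capita growth rate is nonpositive for $\rho\ge\rho_M$ and nonnegative for $\rho\le\rho_m$. So (H1) holds for all time if it holds initially.

For (ATH), condition (H4) is their assumption that the Laplace transform of $G$ is finite on $\mathbb R$. For (AF), it follows from the finiteness of $\sup_yB(y)\int e^{a|z|}\alpha(z,y)\,dz$. These moments are used implicitly in [PST, §5.1 and Appendix A], and some such condition is necessary. Indeed, take $B=1$, a Cauchy density $\alpha$, and $n(0,x)=e^{-|x|/\varepsilon}/(2\varepsilon)$. Then $\partial_tu(0,1)\ge\int_0^{1/\varepsilon}e^z\alpha(z)\,dz-2C_0$, which tends to infinity.

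For (ATH), put $M=C_\lambda/\lambda$. For (AF), put $M=\sup B$ and $\lambda=0$. In both cases let
$$L(t)=L_0+\lambda C_1+(L_r+\lambda M)\,t .$$

**Theorem B.** *Under (H1)–(H5), the functions $u_\varepsilon$ are locally bounded and locally Lipschitz on $[0,\infty)\times\mathbb R$, uniformly in $\varepsilon$. Moreover,*
$$u_\varepsilon(t,x)\le\varepsilon\ln\Big(1+\frac{\rho_M L(t)}{2\varepsilon}\Big)\qquad\text{for all } t\ge0,\ x\in\mathbb R. \tag{6}$$
*Along a subsequence $\varepsilon\to0$, the $u_\varepsilon$ converge locally uniformly to a function $\bar u\le0$. Every limit measure of $n_\varepsilon$ along this subsequence is supported in $\{\bar u=0\}$.*

### The comparison

**Lemma.** *For all $t\ge 0$ and $x,h\in\mathbb R$,*
$$u(t,x+h)\le e^{-\lambda|h|}\,u(t,x)+L(t)|h| . \tag{7}$$

**Proof.** Note that $n>0$, since $\varepsilon\partial_t n\ge -rn$. Fix $h$ and put $\theta=e^{-\lambda|h|}$, so that $0\le1-\theta\le\lambda|h|$. Write $f^h(x)=f(x+h)$. We first check that
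$$k\le M,\qquad k^h\le M^{1-\theta}k^\theta . \tag{8}$$
For (AF) this is clear, since $\theta=1$ and $k$ does not depend on $x$. For (ATH), (H5) says that $\ell=\ln(M/k)$ satisfies $|\partial_x\ell|\le\lambda\ell$. Hence $\ell\ge0$ and $\ell^h\ge\theta\ell$, which is (8).

We must show that $n^h\le V:=e^{L(t)|h|/\varepsilon}\,n^\theta$. This holds at $t=0$, since (H3) gives $u^h\le\theta u+(1-\theta)C_1+L_0|h|$ there.

Jensen's inequality gives $PV/V\le(Pn/n)^\theta$. Using (8), (H2) and the weighted arithmetic–geometric mean inequality, we obtain
$$
\begin{aligned}
k^h\frac{PV}{V}-r^h
&\le M^{1-\theta}\Big(k\frac{Pn}{n}\Big)^{\theta}-\theta r+L_r|h|\\
&\le\theta\Big(k\frac{Pn}n-r\Big)+(\lambda M+L_r)|h|
\;=\;\frac{\varepsilon\,\partial_tV}{V}.
\end{aligned}
$$
Thus $V$ is a supersolution of the linear equation solved by $n^h$. Since $r^h\ge0$ and $k^h\le M$, the function $w=(n^h-V)_+$ satisfies $\varepsilon\,\partial_tw\le M\,Pw$, with $w(0)=0$. Also $\|w(t)\|_1\le\rho_M$, because $w\le n^h$. Integrating in $t$ and $x$ gives
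$$\varepsilon\|w(t)\|_1\le M\int_0^t\|w(s)\|_1\,ds .$$
By Gronwall's lemma and continuity, $w=0$. ∎

### Proof of Theorem B

*Lower bound.* The numbers $u_\varepsilon(0,0)$ are bounded below. Otherwise, by (H3), $u_\varepsilon(0,\cdot)\to-\infty$ uniformly along some sequence. Eventually $\rho_\varepsilon(0)\le\int e^{u_\varepsilon(0,x)}dx$, and this tends to $0$ by dominated convergence, contradicting (H1). Since $\partial_tu\ge-r$, it follows that
$$u_-(t,x)\le C(1+t)(1+|x|).$$

*Lipschitz bounds.* By (7), for every $h\in\mathbb R$,
$$u(t,x+h)-u(t,x)\le\big(L(t)+\lambda u_-(t,x)\big)|h|\le a(t,x)\,|h|,$$
where $a(t,x)=C'(1+t)(1+|x|)$. Exchanging the two points gives the local Lipschitz bound in $x$. Taking $h=-\varepsilon z$ and using (5) gives the bound in $t$:
$$-C_0(1+|x|)\le\partial_tu=k\int e^{(u(t,x-\varepsilon z)-u(t,x))/\varepsilon}\mu_t(z)\,dz-r\le\Lambda\big(a(t,x)\big).$$

*Upper bound.* By (7), $u_+(t,x+h)\le u_+(t,x)+L(t)|h|$. So $u_+(t,\cdot)$ is $L(t)$-Lipschitz on all of $\mathbb R$. The integrable function $f=(n-1)_+=e^{u_+/\varepsilon}-1$ therefore satisfies $|\partial_xf|\le L(t)\,n/\varepsilon$ almost everywhere. Hence
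$$n-1\le\sup_x f\le\frac12\int|\partial_xf|\,dx\le\frac{\rho_ML(t)}{2\varepsilon},$$
which is (6).

*Limit.* The Arzelà–Ascoli theorem gives a locally uniform subsequential limit $\bar u$, and (6) gives $\bar u\le0$. Near a point where $\bar u<0$, we have $u_\varepsilon\le-\delta<0$ for small $\varepsilon$. There $n_\varepsilon\le e^{-\delta/\varepsilon}\to0$, so the point lies outside the support of every limit measure. ∎

**Remark.** This also repairs a step in [PST, Appendix A.4]. The global upper bound is derived there from an inequality $m_{x,A}\le A+3/2$, but the quantity $m_{x,A}$ defined there is at least $A(1+|x|)$. That argument therefore gives a bound depending on $x$. The global Lipschitz bound on $u_+$ gives the uniform bound as stated.
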